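\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Code}{\mathsf{Code}}
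\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\emp}{\diamond}
\newcommand{\comma}[2]{#1{\downarrow}#2}

\title[Internal languages at every homotopy level]{The internal languages of univalent categories\\ of every homotopy level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van der Weide proved, in univalent foundations, that univalent categories with finite limits correspond to democratic univalent comprehension categories with $\Sigma$-types and extensional identity types, and that local Cartesian closure corresponds to $\Pi$-types.
His theorem requires morphisms to form sets, which excludes the model in $1$-types and the model in all types, and he left the higher-dimensional case open.
In this paper, we remove that requirement.
The correspondence holds for all univalent wild categories equipped with the triangle and the pentagon, together with their functors and transformations, and it is stated and proven in ordinary univalent foundations.
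We extend it to sums, natural numbers, subobject classifiers, and univalent universes.
We also show that our finitely axiomatized models lose no coherence data: over a univalent $\infty$-category in two-level type theory, they are the same as univalent $\infty$-categories with families.
Finally, we give a finitely complete example that does not come from any $\infty$-category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

An \textbf{internal language theorem} identifies the models of a type theory with a class of categories that is described without reference to syntax.
For Martin-L\"of type theory, the first such statement is due to Seely~\cite{Seely}.
Hofmann~\cite{Hofmann} repaired its treatment of substitution, and Clairambault and Dybjer~\cite{CD} gave it its final form.
They showed that categories with finite limits are biequivalent to democratic categories with families that have $\Sigma$-types and extensional identity types, and that adding $\Pi$-types gives the locally Cartesian closed categories.

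\subsection*{Univalent Categories}
In univalent foundations~\cite{HoTT}, one studies categories up to equivalence by means of \textbf{univalent categories}~\cite{AKS}, in which identity of objects is isomorphism.
Van der Weide~\cite{W} proved the theorem of Clairambault and Dybjer for these categories, with univalent full comprehension categories as the models, and he extended it to toposes and universes.

The morphisms between two objects of a univalent category form a set, and many natural models violate this condition.
Functions between $1$-types form a $1$-type, and functions between arbitrary types are not truncated at all.
So the theorem covers neither the univalent groupoid model nor the standard model in a universe.
Van der Weide points this out in his conclusion~\cite[Section 12]{W}, where he poses the problem of finding internal language theorems for higher-dimensional models, such as those of Kraus~\cite{Kraus}.

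\subsection*{Higher Categories}
Deleting the word ``set'' from the definition of a category gives a \textbf{wild category}.
Its laws are data, and this causes two difficulties.
First, the natural remedy is an infinite tower of coherences, and the available definitions of such towers extend the foundations~\cite{ACKS,Aberle}.
If one stops at a finite stage instead, then a slice is one stage less coherent than the category itself, and dependent types live in slices.
Second, each substitution law of a model becomes data as well.
An internal language theorem needs the model to be determined by its category of contexts, and there is no reason for these data to be so.

We show that both difficulties can be avoided.
Call a wild category \textbf{coherent} if it is equipped with Mac Lane's triangle and pentagon.
Following~\cite{W}, we use the abbreviation \textbf{DFL} for a univalent full comprehension category that is democratic and has unit types, $\Sigma$-types, and extensional identity types.

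\begin{main}
Let $\cC$ be a univalent coherent wild category, with no restriction on the homotopy level of its types of morphisms.
\begin{enumerate}
\item The type of DFL comprehension categories with category of contexts $\cC$ is a proposition, and it is equivalent to $\cC$ having finite limits. The type of those with $\Pi$-types is equivalent to $\cC$ being locally Cartesian closed.
\item Morphisms of such models are the same as functors that preserve finite limits, respectively finite limits and dependent products. Their 2-cells are the same as transformations.
\item In two-level type theory, if $\cC$ is a univalent $\infty$-category, then the statements about models and morphisms also hold for univalent $\infty$-categories with families, with all their coherence data.
\end{enumerate}
\end{main}

Parts (1) and (2) are single theorems of ordinary univalent foundations.
When morphisms form sets, they give the biequivalences of~\cite[Sections 6 and 7]{W}.
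When morphisms form $1$-types, they give internal language theorems for univalent $(2,1)$-categories.
Table~\ref{tab:results} lists the structures that we consider.

\begin{table}[ht]
\begin{tabular}{c|c|c}
Category Theory & Type Theory & Equivalence\\
\hline
Finite limits & $1,\Sigma,\Id$ & Theorem~\ref{thm:finlim}\\
Locally Cartesian closed (LCC) & $1,\Sigma,\Id,\Pi$ & Theorem~\ref{thm:lcc}\\
LCC with finite coproducts & $1,\Sigma,\Id,\Pi,0,+$ & Proposition~\ref{prop:global}\\
LCC with natural numbers & $1,\Sigma,\Id,\Pi,\mathbb{N}$ & Proposition~\ref{prop:global}\\
LCC with a subobject classifier & $1,\Sigma,\Id,\Pi,\Omega$ & Proposition~\ref{prop:universe}\\
LCC with a univalent family & $1,\Sigma,\Id,\Pi,\mathsf{u}$ & Proposition~\ref{prop:universe}
\end{tabular}
\medskip
\caption{Classes of univalent coherent wild categories and their internal languages}
\label{tab:results}
\end{table}

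\subsection*{Contributions}
There are three contributions.
The first is the internal language theorem without truncation (Theorems~\ref{thm:finlim} and~\ref{thm:lcc}), together with its extension to further type formers.

The second is a comparison with categories with families (Theorem~\ref{thm:cwf}).
Our models have finitely many components, none of which is a substitution law.
We construct presheaves of types and terms from them, with as many coherences as the category of contexts allows.
Over an $\infty$-category, we show that every univalent category with families arises in this way exactly once.

The third concerns scope.
In classical foundations, Nguyen and Uemura~\cite{NU} proved an $\infty$-categorical version of the theorem by Clairambault and Dybjer, and part (3) is its counterpart inside type theory.
Parts (1) and (2) apply to strictly more categories, even in the simplicial model.
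We show this by constructing a finitely complete example that has no $\infty$-categorical structure (Proposition~\ref{prop:exotic}).

\subsection*{Foundations}
We work in the type theory of~\cite{HoTT}, without choice or excluded middle, and we leave universe levels implicit.
Only the infinite case of Section~\ref{sec:cwf} uses two-level type theory.
Section~\ref{sec:exotic} also reasons classically about the simplicial model.
The proofs have not been checked in a proof assistant.

\subsection*{Overview}
Section~\ref{sec:wild} contains the wild category theory that we need.
We define the models in Section~\ref{sec:models} and their basic type formers in Section~\ref{sec:formers}.
The internal language theorems are in Sections~\ref{sec:finlim} to~\ref{sec:more}.
Section~\ref{sec:cwf} treats categories with families, and Section~\ref{sec:exotic} gives the example.
We discuss related work in Section~\ref{sec:related} and conclude in Section~\ref{sec:conclusion}.

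\section{Wild Category Theory in Univalent Foundations}
\label{sec:wild}

The notions in this section are known~\cite{CK,Chen}.
In particular, Chen developed pullbacks in coherent wild categories.
We include the proofs, because the amount of coherence that they use matters later.
We write composition in applicative order.

\begin{defi}
A \textbf{wild category} $\cA$ consists of a type of objects, types $\cA(x,y)$ of morphisms, identity morphisms, composition, and families of identities
\[
\alpha:(hg)f=h(gf),\qquad \lambda:\id\,f=f,\qquad \rho:f\,\id=f.
\]
It is \textbf{coherent} if it is also equipped with families of identities that fill the triangle and the pentagon.
A morphism $f:x\to y$ is an \textbf{isomorphism} if $f\circ-:\cA(w,x)\to\cA(w,y)$ is an equivalence for every $w$.
We call $\cA$ \textbf{univalent} if each canonical map $(x=y)\to(x\cong y)$ is an equivalence.

A \textbf{functor} $F$ consists of maps on objects and morphisms with identities $F(gf)=Fg\,Ff$ and $F\id=\id$.
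It is \textbf{coherent} if it is equipped with identities expressing the axioms of a pseudofunctor.
A \textbf{transformation} $\tau:F\Rightarrow G$ consists of morphisms $\tau_x:Fx\to Gx$ and identities $Gf\,\tau_x=\tau_y\,Ff$.
\end{defi}

Being an isomorphism is a proposition.
It holds exactly if the morphism has an inverse.
So functors preserve isomorphisms, and precomposition with an isomorphism is an equivalence.

\begin{exa}
\label{exa:wild}
Every univalent category is a univalent coherent wild category.
So is every univalent bicategory whose 2-cells are invertible.
The types in a universe $\UU$, the $n$-types in $\UU$, and the families $Y\to\UU$ for a fixed type $Y$ are further examples, in which all laws hold by reflexivity.
\end{exa}

\begin{rem}
\label{rem:coherence}
Regard identities between morphisms as invertible 2-cells.
In a coherent wild category, the triangle and the pentagon are given, and the other axioms of a bicategory hold by path induction.
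Hence, every derivation of an equation between 2-cells from the axioms of bicategories yields an identity, uniformly in the morphisms involved.
We say that this identity holds \textbf{by coherence}.
In particular, the coherence theorem for bicategories~\cite{MP} lets us leave $\alpha$, $\lambda$, and $\rho$ implicit.
Two derivations may yield different identities, and we never need to compare them.
\end{rem}

\subsection{Universal Elements}
A \textbf{presheaf} $P$ on a wild category $\cA$ consists of types $P(x)$, restrictions $u\cdot h:P(w)$ for $u:P(x)$ and $h:w\to x$, and identities $(u\cdot h)\cdot k=u\cdot(hk)$ and $u\cdot\id=u$.
A \textbf{map of presheaves} is a family of functions $\varphi$ with identities $\varphi(u\cdot h)=\varphi(u)\cdot h$.
An element $u:P(x)$ is \textbf{universal} if $h\mapsto u\cdot h$ is an equivalence $\cA(w,x)\to P(w)$ for every $w$.
For a functor $G:\cA\to\cB$, a \textbf{universal arrow} to $b$ is a universal element of $\cB(G-,b)$.

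\begin{lem}
\label{lem:universal}
Let $\cA$ and $\cB$ be wild categories, not necessarily coherent.
\begin{enumerate}
\item A map of presheaves that is a pointwise equivalence preserves and reflects universal elements.
\item If $u$ and $u'$ are universal and $u'\cdot h=u$, then $h$ is an isomorphism. If $\cA$ is univalent, then the type of objects with a universal element of $P$ is a proposition.
\item If $G:\cA\to\cB$ has a universal arrow $\varepsilon_b:GRb\to b$ to every $b$, then $R$ extends to a functor and $\varepsilon$ to a transformation. We call $R$ the \textbf{right adjoint} of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is two-out-of-three for equivalences.
So is the first claim of (2), because $u'\cdot(hk)=u\cdot k$.
Any two universal elements are related by such an $h$.
If $\cA$ is univalent, then we may assume that $h$ is an identity morphism, and then $u=u'$.
For (3), define $Rg$ by the equation $\varepsilon\,G(Rg)=g\,\varepsilon$.
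The two sides of each functor law have the same image under the equivalence $\varepsilon\circ G(-)$, so they are equal.
\end{proof}

\subsection{Slices and Pullbacks}
From now on, $\cC$ is a univalent coherent wild category.
For $w:W\to Y$ and $f:X\to Y$, put
\[
L(w,f):=\sum_{t:W\to X} ft=w.
\]
These are the types of morphisms of the \textbf{slice} $\cC/Y$.
Composition is given by pasting, and the laws of a wild category hold by coherence.
We do not claim that $\cC/Y$ is coherent.
For $t:L(w,f)$ and $h:W'\to W$, whiskering gives an element $t\cdot h:L(wh,f)$.

The sum of $L(w,f)$ over all $w:W\to Y$ is $\cC(W,X)$.
A family of maps is an equivalence exactly if its total map is one~\cite[Theorem 4.7.7]{HoTT}.
So a morphism of $\cC/Y$ is an isomorphism exactly if its underlying morphism is one, and it follows that $\cC/Y$ is univalent.
By coherence, composition with $s:Y'\to Y$ defines a functor $\Sigma_s:\cC/Y'\to\cC/Y$.

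A \textbf{square from $f'$ to $f$ over $s$} is a morphism $S=(k,\theta):\Sigma_sf'\to f$ in $\cC/Y$.
We call $k$ its \textbf{top}.
\[
\begin{tikzcd}
X' \arrow[r,"k"] \arrow[d,"f'"'] & X \arrow[d,"f"]\\
Y' \arrow[r,"s"'] & Y
\end{tikzcd}
\qquad \theta:fk=sf'
\]
The square is a \textbf{pullback} if it is a universal arrow for $\Sigma_s$.
This means that
\[
S_*:L(w,f')\to L(sw,f),\qquad S_*(t):=S\circ\Sigma_st,
\]
is an equivalence for all $w$.
The total map of $S_*$ is the usual comparison map $h\mapsto(f'h,kh,\theta h)$ from $\cC(W,X')$ to the type of cones.
Hence, $S$ is a pullback exactly if its transpose $S^{\mathsf T}=(f',\theta^{-1})$ is one.
We write $S\circ T$ for the pasting of $S$ with a square $T$ from $f''$ to $f'$ over some $u$.
By coherence,
\begin{equation}
\label{eq:action}
(S\circ T)_*(t)=S_*(T_*(t)),\qquad S_*(t\cdot h)=S_*(t)\cdot h.
\end{equation}

\begin{lem}
\label{lem:pullback}
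Let $S$ be a square from $f'$ to $f$ over $s$.
\begin{enumerate}
\item The type of pullbacks of $f$ along $s$ is a proposition.
\item If $S$ is a pullback, then $T$ is a pullback if and only if $S\circ T$ is one.
\item If $s$ is an isomorphism, then $S$ is a pullback if and only if its top is an isomorphism.
\item The square $S$ is a pullback if and only if it is Cartesian: for all $u$ and $f''$, the map $T\mapsto S\circ T$ is an equivalence from squares $f''\to f'$ over $u$ to squares $f''\to f$ over $su$.
\end{enumerate}
The transposes of these statements hold as well.
\end{lem}

\begin{proof}
Part (1) is Lemma~\ref{lem:universal}(2), and part (2) follows from \eqref{eq:action} by two-out-of-three.
For (3), the total map of $S_*$ over the equivalence $s\circ-$ is composition with the top of $S$.
For (4), the map in question is $S_*$ at $w=uf''$, followed by transport along an associator.
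Every $w$ has this form, with $f''=\id$.
\end{proof}

We say that $\cC$ has \textbf{finite limits} if it has a terminal object and all pullbacks.
This is a proposition.
In that case, every $\Sigma_s$ has a right adjoint $s^*$.
A functor acts on squares, and it \textbf{preserves finite limits} if it preserves terminal objects and pullbacks.

\section{Higher-Dimensional Models of Type Theory}
\label{sec:models}

Like~\cite{W}, we use full comprehension categories~\cite{Jacobs}.
Fullness says that morphisms of types are the same as squares, and we build this into the definition.

\begin{defi}
\label{def:compcat}
A \textbf{full comprehension category} over $\cC$ consists of
\begin{itemize}
\item a terminal object $\emp$;
\item for each $\Gamma:\cC$ a type $\Ty(\Gamma)$, and for each $A:\Ty(\Gamma)$ a morphism $p_A:\Gamma.A\to\Gamma$;
\item for each $A:\Ty(\Gamma)$ and $s:\Delta\to\Gamma$ a type $A[s]:\Ty(\Delta)$ and a pullback $\overline{s}$ from $p_{A[s]}$ to $p_A$ over $s$, whose top we denote by $s^+$.
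\end{itemize}
A morphism of types from $B$ to $A$ over $s$ is a square from $p_B$ to $p_A$ over $s$.
The \textbf{fiber} over $\Gamma$ is the wild category with objects $\Ty(\Gamma)$ and morphisms $L(p_B,p_A)$.
The comprehension category is \textbf{univalent} if its fibers are.
Equivalently, each map $A\mapsto(\Gamma.A,p_A)$ is an embedding into the objects of $\cC/\Gamma$.
\end{defi}

\begin{rem}
\label{rem:displayed}
The definition in~\cite{W} starts from a displayed category with a fully faithful functor $\chi$ to the arrow category.
The wild version of that definition, in which $\chi$ also preserves associators and unitors, gives an equivalent type.
Indeed, a family of types of displayed morphisms, together with an equivalence to the types of squares, ranges over a contractible type by univalence.
Each operation or law, together with the witness that $\chi$ preserves it, then ranges over a fiber of an equivalence.
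What remains is Definition~\ref{def:compcat}, by Lemma~\ref{lem:pullback}(4).
\end{rem}

A \textbf{display class} is a family $\DD$ of propositions on the morphisms of $\cC$ such that each morphism in $\DD$ has a pullback in $\DD$ along every morphism.
By univalence and Lemma~\ref{lem:pullback}(1), a display class is closed under isomorphism in slices and contains every pullback of each of its members.

\begin{prop}
\label{prop:display}
The type of univalent full comprehension categories over $\cC$ is equivalent to the type of pairs of a terminal object and a display class.
\end{prop}

\begin{proof}
Embeddings into a type are equivalent to families of propositions on it, by taking fibers.
Under this equivalence, the last item of Definition~\ref{def:compcat} becomes the closure condition.
\end{proof}

The \textbf{terms} of $A:\Ty(\Gamma)$ are the elements of $\Tm(\Gamma,A):=L(\id,p_A)$.
For $w:W\to\Gamma$ we also write $\Tm(w;A):=L(w,p_A)$, so that $\overline{w}_*:\Tm(W,A[w])\simeq\Tm(w;A)$.
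Substitution of terms is defined by $\overline{s}_*(t[s])=t\cdot s$.
In the univalent case, Lemma~\ref{lem:pullback} gives identities $A[s][u]=A[su]$ and $A[\id]=A$.
We construct the remaining laws of a category with families, and their coherences, in Section~\ref{sec:cwf}.

\begin{defi}
\label{def:morphism}
Suppose that we have full comprehension categories over $\cC$ and $\cC'$.
A \textbf{morphism} over a functor $F:\cC\to\cC'$ assigns to each $A:\Ty(\Gamma)$ a type $\overline FA:\Ty(F\Gamma)$ and an isomorphism $F_\chi:Fp_A\cong p_{\overline FA}$ in $\cC'/F\Gamma$.
We require that $F$ preserves the terminal object and sends each $\overline s$ to a pullback.

A \textbf{2-cell} over a transformation $\tau:F\Rightarrow G$ assigns to each $A:\Ty(\Gamma)$ a morphism of types $\overline\tau_A:\overline FA\to\overline GA$ over $\tau_\Gamma$ and an identity
\[
\overline\tau_A\circ\Sigma_{\tau_\Gamma}(F_\chi)=G_\chi\circ\tau_{p_A}.
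\]
Here $\tau_{p_A}$ is the naturality square of $\tau$ at $p_A$.
\end{defi}

When morphisms form sets, these are the pseudo morphisms and 2-cells of~\cite[Section 4]{W}, because fullness determines the action on morphisms of types.

\section{Basic Type Formers for Comprehension Categories}
\label{sec:formers}

We fix a univalent full comprehension category with display class $\DD$.
For $A:\Ty(\Gamma)$, the \textbf{variable} is the term $\delta_A:\Tm(\Gamma.A,A[p_A])$ that corresponds to the identity morphism in $L(p_A,p_A)$.
Its underlying morphism is a section of both $p_{A[p_A]}$ and $p_A^+$.

\begin{defi}
\label{def:dfl}
The comprehension category has
\begin{itemize}
\item \textbf{unit types} if for each $\Gamma$ we have $1_\Gamma:\Ty(\Gamma)$ and an isomorphism $\id\cong p_{1_\Gamma}$ in $\cC/\Gamma$;
\item \textbf{$\Sigma$-types} if for all $A:\Ty(\Gamma)$ and $B:\Ty(\Gamma.A)$ we have $\Sigma_AB:\Ty(\Gamma)$ and an isomorphism $p_Ap_B\cong p_{\Sigma_AB}$ in $\cC/\Gamma$;
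\item \textbf{extensional identity types} if for each $A:\Ty(\Gamma)$ we have $\Id_A:\Ty(\Gamma.A.A[p_A])$ and an isomorphism $\delta_A\cong p_{\Id_A}$ in $\cC/\Gamma.A.A[p_A]$.
\end{itemize}
It is \textbf{democratic} if for each $\Gamma$ we have $\widehat\Gamma:\Ty(\emp)$ and an isomorphism $\Gamma\cong\emp.\widehat\Gamma$.
It is a \textbf{DFL comprehension category} if it satisfies all four conditions.
\end{defi}

Each condition is a proposition.
They say that $\DD$ contains the identity morphisms, the composites $p_Ap_B$, the morphisms $\delta_A$, and the morphisms into $\emp$, respectively.
We have not postulated any stability under substitution.
The next proposition shows that it follows, as do the rules for terms.

\begin{prop}
\label{prop:rules}
In a DFL comprehension category, let $w:W\to\Gamma$.
Then $\Tm(w;1_\Gamma)$ is contractible, and
\[
\Tm(w;\Sigma_AB)\simeq\sum_{a:\Tm(w;A)}\Tm(a;B),\qquad
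\Tm(\langle a,b\rangle;\Id_A)\simeq(a=b).
\]
Here $\langle a,b\rangle:W\to\Gamma.A.A[p_A]$ is the morphism induced by $a,b:\Tm(w;A)$.
For $s:\Delta\to\Gamma$ we have
\[
1_\Gamma[s]=1_\Delta,\qquad (\Sigma_AB)[s]=\Sigma_{A[s]}B[s^+],\qquad \Id_A[s^{++}]=\Id_{A[s]},
\]
where $s^{++}$ is the induced morphism between the doubly extended contexts.
\end{prop}

\begin{proof}
The type $L(w,f)$ is a fiber of $f\circ-$.
The first two claims thus describe the fibers of an equivalence and of a composite.
By the pullback property, morphisms $W\to\Gamma.A.A[p_A]$ correspond to triples $(w,a,b)$.
By \eqref{eq:action}, composition with $\delta_A$ corresponds to the map $(w,a)\mapsto(w,a,a)$, whose fiber at $(w,a,b)$ is $a=b$.

For stability, it suffices to exhibit each right-hand side as the relevant pullback.
For unit types and $\Sigma$-types, use the transposes of parts (3) and (2) of Lemma~\ref{lem:pullback}.
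For identity types, write $p=p_A$ and $p'=p_{A[s]}$.
The pullback $\overline s\circ\overline{p'}$ lies over $sp'=ps^+$.
So it factors as $\overline p\circ T$ for a pullback $T$ over $s^+$, and $s^{++}$ is the top of $T$.
By \eqref{eq:action}, the equivalence $\overline p_*$ sends both $T_*(\delta_{A[s]})$ and $\delta_A\cdot s^+$ to $(s^+,\refl)$.
Hence, they are equal, and we get a square from $\delta_{A[s]}$ to $\delta_A$ over $s^{++}$.
Pasting it on top of $T$ gives a square whose vertical sides are isomorphisms.
So it is a pullback, by the transposes of Lemma~\ref{lem:pullback}(3) and (2).
\end{proof}

The equivalence for $\Id_A$ is the reflection rule.
Since terms need not form a set, this rule does not imply uniqueness of identity proofs.

\section{The Internal Language of Wild Categories with Finite Limits}
\label{sec:finlim}

If $\cC$ has finite limits, then the class of all morphisms is a display class.
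We call the corresponding comprehension category the \textbf{self-indexing} of $\cC$.
Its fibers are the slices, and it is DFL.
We show that there are no other DFL comprehension categories.
The idea is to present a morphism by its graph, as Clairambault and Dybjer do~\cite{CD}.
We arrange the argument so that it uses only Lemma~\ref{lem:pullback}, and no equalizers in slices.

\begin{prop}
\label{prop:all}
In a DFL comprehension category, every morphism lies in the display class $\DD$.
\end{prop}

\begin{proof}
Let $f:X\to Y$.
By democracy and univalence, we may assume that $Y\to\emp$ is $p_A$ for some $A:\Ty(\emp)$.
Write $Y^2:=Y.A[p_A]$, $\pi:=p_{A[p_A]}$, $\pi':=p_A^+$, and $\delta:=\delta_A$.
Then $\pi$ and $\delta$ lie in $\DD$, and $\pi\delta=\id=\pi'\delta$.
Pull $\pi$ back along $f$, and then pull $\delta$ back along the top $g$ of that square.
\[
\begin{tikzcd}
X' \arrow[r,"m"] \arrow[d,"d"'] & Y \arrow[d,"\delta"] & \\
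Z \arrow[r,"g"] \arrow[d,"q"'] & Y^2 \arrow[r,"\pi'"] \arrow[d,"\pi"] & Y \arrow[d]\\
X \arrow[r,"f"'] & Y \arrow[r] & \emp
\end{tikzcd}
\]
The morphism $d$ lies in $\DD$.
By horizontal pasting, $\pi'g$ is a pullback of $X\to\emp$, so it lies in $\DD$ by democracy.
Since we have $\Sigma$-types, $\pi'gd$ lies in $\DD$.
By vertical pasting, $qd$ is a pullback of $\pi\delta$, so it is an isomorphism.
Finally,
\[
\pi'gd=\pi'\delta m=m=\pi\delta m=\pi gd=fqd.
\]
Hence, $f$ is isomorphic to $\pi'gd$ in $\cC/Y$, and thus it lies in $\DD$.
\end{proof}

\begin{thm}
\label{thm:finlim}
Let $\cC$ and $\cC'$ be univalent coherent wild categories.
\begin{enumerate}
\item The type of DFL comprehension categories over $\cC$ is equivalent to the proposition that $\cC$ has finite limits. Each of its elements is equal to the self-indexing.
\item Given DFL comprehension categories over $\cC$ and $\cC'$, the type of morphisms over a functor $F:\cC\to\cC'$ is equivalent to the proposition that $F$ preserves finite limits.
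\item Given morphisms over $F$ and $G$, the type of 2-cells over a transformation $\tau:F\Rightarrow G$ is contractible.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), a DFL comprehension category is determined by its display class, by Proposition~\ref{prop:display} and because all other components are propositions.
By Proposition~\ref{prop:all}, this class contains every morphism.
So $\cC$ has finite limits, and the comprehension category is the self-indexing.
Conversely, the self-indexing exists whenever $\cC$ has finite limits.

For (2), the map from $\Ty(F\Gamma)$ to the objects of $\cC'/F\Gamma$ is an equivalence by (1), and that slice is univalent.
So the pairs $(\overline FA,F_\chi)$ form a contractible type for each $A$.
By (1) and Lemma~\ref{lem:pullback}(1), every pullback in $\cC$ is equal to some $\overline s$.
The remaining requirements therefore say that $F$ preserves finite limits.

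For (3), the data for a type $A$ form a fiber of precomposition with the isomorphism $\Sigma_{\tau_\Gamma}(F_\chi)$.
This fiber is contractible.
\end{proof}

Summing over $\cC$, $F$, and $\tau$, we see that passing to the category of contexts is an equivalence on models, on morphisms, and on 2-cells.
The higher cells are identities, so it is an equivalence on those as well.
Because the theorem holds over each $\cC$, $F$, and $\tau$ separately, it remains true if we equip these with any further coherence data.

\begin{rem}
\label{rem:recover}
Suppose that morphisms form sets.
A DFL comprehension category in the sense of~\cite[Section 5]{W} has equalizer types, and hence extensional identity types.
So it is DFL in our sense.
Conversely, the self-indexing has all fiberwise finite limits, and a functor that preserves finite limits preserves these too.
So Theorem~\ref{thm:finlim} specializes to the biequivalence of~\cite[Section 6]{W}.
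\end{rem}

\section{The Internal Language of Locally Cartesian Closed Wild Categories}
\label{sec:lcc}

Let $\cC$ have finite limits.
A \textbf{dependent product} of $b:\cC/X$ along $f:X\to\Gamma$ is a universal arrow $\app:f^*(\Pi_fb)\to b$ for the functor $f^*$.
We call $\cC$ \textbf{locally Cartesian closed} if it has all dependent products.
A functor $F$ that preserves finite limits identifies $F(f^*\Pi_fb)$ with $(Ff)^*F(\Pi_fb)$.
It \textbf{preserves dependent products} if each $F(\app)$ is a universal arrow under this identification.

In any comprehension category, the transposes of the squares $\overline w$ give a right adjoint $p_A^*$ of $\Sigma_{p_A}$, with $p_A^*(w)=w^+$.

\begin{defi}
A DFL comprehension category has \textbf{$\Pi$-types} if for all $A:\Ty(\Gamma)$ and $B:\Ty(\Gamma.A)$ we have a type $\Pi_AB:\Ty(\Gamma)$ and a term $\app:\Tm(p_{\Pi_AB}^+;B)$ such that
\[
\Tm(w;\Pi_AB)\to\Tm(w^+;B),\qquad t\mapsto\app\circ p_A^*(t),
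\]
is an equivalence for every $w:W\to\Gamma$.
A morphism \textbf{preserves $\Pi$-types} if it sends $(\Pi_AB,\app)$, via the isomorphisms $F_\chi$, to a pair with the same property.
\end{defi}

The inverse of this equivalence is $\lambda$-abstraction, and the two inverse laws are $\beta$ and $\eta$.
Having $\Pi$-types and being locally Cartesian closed are propositions, by Lemma~\ref{lem:universal}(2).
Stability under substitution is the Beck--Chevalley condition, which we must prove although the slices are not known to be coherent.

\begin{prop}
\label{prop:bc}
Let $\cC$ be locally Cartesian closed, and let $S$ be a pullback from $f':X'\to\Delta$ to $f:X\to\Gamma$ over $s$, with top $k$.
For every $b:\cC/X$, the object $s^*\Pi_fb$ is a dependent product of $k^*b$ along $f'$.
\end{prop}

\begin{proof}
By coherence, $S$ gives a transformation $\Sigma_f\Sigma_k\Rightarrow\Sigma_s\Sigma_{f'}$ whose components are isomorphisms.
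For $w:\cC/\Delta$, let $\beta_w:\Sigma_kf'^*w\to f^*\Sigma_sw$ correspond to the composite
\[
\Sigma_f\Sigma_kf'^*w\;\cong\;\Sigma_s\Sigma_{f'}f'^*w\xrightarrow{\ \Sigma_s\varepsilon_w\ }\Sigma_sw.
\]
This composite is natural in $w$.
So is $\beta_w$, because the two sides of a naturality equation have the same image under the equivalence $\varepsilon\circ\Sigma_f(-)$.
As a square, the composite is the vertical pasting of the pullbacks $\varepsilon_w$ and $S^{\mathsf T}$.
It is therefore a universal arrow, and $\beta_w$ is an isomorphism by Lemma~\ref{lem:universal}(2).
We get equivalences
\[
L(w,s^*\Pi_fb)\simeq L(\Sigma_sw,\Pi_fb)\simeq L(f^*\Sigma_sw,b)\simeq L(\Sigma_kf'^*w,b)\simeq L(f'^*w,k^*b).
\]
Each is a map of presheaves in $w$, by associativity in the slices, the functor laws, and naturality of $\beta$.
The identity morphism is universal for the first presheaf.
By Lemma~\ref{lem:universal}(1), its image is a universal arrow $f'^*s^*\Pi_fb\to k^*b$.
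\end{proof}

\begin{thm}
\label{thm:lcc}
The type of DFL comprehension categories with $\Pi$-types over $\cC$ is equivalent to the proposition that $\cC$ is locally Cartesian closed.
In such a model, $(\Pi_AB)[s]=\Pi_{A[s]}B[s^+]$.
The type of morphisms over $F$ that preserve $\Pi$-types is equivalent to the proposition that $F$ preserves finite limits and dependent products.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:finlim}, we may assume that the comprehension categories are self-indexings and that each $F_\chi$ is an identity morphism.
A $\Pi$-type for $A$ and $B$ is then a dependent product of $p_B$ along $p_A$, and $p_A$ and $p_B$ range over all composable morphisms.
The two preservation conditions agree for the same reason.
The substitution law follows from Proposition~\ref{prop:bc} and Lemma~\ref{lem:universal}(2).
\end{proof}

\begin{exa}
The types in $\UU$ are locally Cartesian closed, and so are the $n$-types in $\UU$ for every $n$.
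Indeed, an object of the slice over $\Gamma$ is a family of types, respectively $n$-types, and these are closed under $1$, $\Sigma$, $\Pi$, and identity types.
Each of these wild categories thus carries exactly one DFL comprehension category, and it has $\Pi$-types.
For $n=1$, this is the univalent groupoid model discussed in~\cite[Section 12]{W}.
\end{exa}

\section{The Internal Language of Wild Categories with Further Structure}
\label{sec:more}

\subsection{Local Properties}
Maietti~\cite{Maietti} and van der Weide describe further type formers as structure on the fibers that is preserved by substitution.
We do the same.
In this section, functors between categories of contexts are coherent, so that they induce functors between slices and between fibers.

Let $\mathsf P$ assign a type $\mathsf P(\cA)$ to each wild category, and a type $\mathsf P(G)$ to each functor between wild categories equipped with such structure.
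A DFL comprehension category \textbf{supports} $\mathsf P$ if all its fibers and substitution functors are equipped with $\mathsf P$.
We say that $\cC$ has $\mathsf P$ \textbf{locally} if all its slices and pullback functors are.
For morphisms and functors, we impose $\mathsf P$ on the induced functors between fibers and between slices, respectively.

\begin{cor}
\label{cor:local}
Theorems~\ref{thm:finlim} and~\ref{thm:lcc} extend to an equivalence between models that support $\mathsf P$ and categories that have $\mathsf P$ locally, and between their morphisms.
\end{cor}

\begin{proof}
For the self-indexing, the two definitions are the same.
\end{proof}

If morphisms form sets and $\mathsf P$ is a local property in the sense of~\cite[Section 8]{W}, then $\cC$ has $\mathsf P$ locally exactly if $\cC\simeq\cC/\emp$ has $\mathsf P$.
This recovers the theorems for pretoposes and toposes in that section.
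In the next two cases, locality is automatic without truncation as well.
A \textbf{natural numbers object} consists of morphisms $z:\emp\to n$ and $\sigma:n\to n$ such that
\[
\sum_{h:n\to b}(hz=x)\times(h\sigma=gh)
\]
is contractible for all $x:\emp\to b$ and $g:b\to b$.

\begin{prop}
\label{prop:global}
A DFL comprehension category with $\Pi$-types supports finite coproducts, or natural numbers objects, exactly if its category of contexts has them.
A morphism preserves them exactly if its underlying functor does.
\end{prop}

\begin{proof}
Since $\cC\simeq\cC/\emp$, we only need to pass from $\cC$ to its slices.
Let $i$ and $j$ be the inclusions of a coproduct $Q$, and let $c:Q\to\Gamma$ and $f:X\to\Gamma$.
Restriction along $i$ and $j$ is an equivalence on $\cC(Q,X)$ and on $\cC(Q,\Gamma)$, and it commutes with $f\circ-$.
Taking fibers gives $L(c,f)\simeq L(ci,f)\times L(cj,f)$.
So the slices have binary coproducts, and by uniqueness these are exactly the coproducts of $\cC$.
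The same argument applies to initial objects.

Next let $G$ be a pullback functor, with right adjoint $R$ and transposition $\varphi$.
We have $\varphi(h\,Gk)=\varphi(h)\,k$ and $\varphi(gh)=Rg\,\varphi(h)$.
The first equation shows that $G$ preserves finite coproducts.
The functor $G$ also preserves terminal objects, and the two equations give
\[
\sum_h(h\,Gz=x)\times(h\,G\sigma=gh)\;\simeq\;\sum_{h'}(h'z=\varphi x)\times(h'\sigma=Rg\,h').
\]
So $G$ preserves natural numbers objects.
In particular, each slice gets one by pullback along $!:\Gamma\to\emp$.

The claim about morphisms follows from these descriptions.
For natural numbers, we use that $F$ commutes with $!^*$ up to natural isomorphism, since it preserves pullbacks.
\end{proof}

For other structure, such as pushouts, we keep locality as a hypothesis.
The preservation of pushouts by a left adjoint involves a further coherence; see Hart~\cite{Hart}.

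\subsection{Universes}
A \textbf{family of types} in a DFL comprehension category consists of $\mathsf u:\Ty(\emp)$ and $\el:\Ty(U)$, where $U:=\emp.\mathsf u$.
For $A:\Ty(\Gamma)$, put
\[
\Code(A):=\sum_{c:\Gamma\to U}\el[c]=A.
\]
The family is a \textbf{univalent universe} if each $\Code(A)$ is a proposition.
A \textbf{family of $\Sigma$-codes} assigns an element of $\Code(\Sigma_{\el[a]}\el[b])$ to all $a:\Gamma\to U$ and $b:\Gamma.\el[a]\to U$.
Codes for the other type formers are defined in the same way.

On the categorical side, a morphism $e:E\to U$ is a \textbf{univalent family} if $c\mapsto c^*e$ embeds $\cC(\Gamma,U)$ into the objects of $\cC/\Gamma$, for every $\Gamma$~\cite{GK}.
A morphism is \textbf{small} if it merely is a pullback of $e$.
A morphism $f$ is a \textbf{monomorphism} if each map $f\circ-$ is an embedding.
A \textbf{subobject classifier} is a univalent family whose small morphisms are exactly the monomorphisms.

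In~\cite[Section 10]{W}, codes are extra structure with stability laws, and they imply Streicher's closure properties for small morphisms~\cite{Streicher}.
For univalent universes, the two are equivalent.

\begin{prop}
\label{prop:universe}
Fix a DFL comprehension category over $\cC$.
\begin{enumerate}
\item Families of types are equivalent to morphisms of $\cC$, and univalent universes correspond to univalent families. Subobject classifiers correspond to the univalent universes in which $A$ has a code exactly if all $\Tm(w;A)$ are propositions.
\item For a univalent universe, the type of families of $\Sigma$-codes is equivalent to the proposition that small morphisms are closed under composition. The codes and their decoding identities are stable under substitution. If there are $\Pi$-types, then the same holds for $\Pi$-codes and dependent products.
\end{enumerate}
\end{prop}

\begin{proof}
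For the self-indexing, $\Ty(\emp)$ is the type of objects, $\Ty(U)$ is the type of morphisms into $U$, and $\Code(A)$ is a fiber of $c\mapsto c^*e$.
The types $\Tm(w;A)$ are the fibers of $p_A\circ-$.
This proves (1).

For (2), families of codes form a product of propositions, and $\Code(A)$ is inhabited exactly if $p_A$ is small.
This gives the equivalence.
By Proposition~\ref{prop:rules} and Theorem~\ref{thm:lcc}, the two sides of a stability law are elements of the same proposition $\Code(A)$, so they are equal.
\end{proof}

For example, the $n$-types of one universe form a univalent universe in the model of $(n+1)$-types of the next universe.

\section{The Comparison with Categories with Families}
\label{sec:cwf}

Definition~\ref{def:compcat} has no primitive terms and no equations.
A category with families (CwF) has both~\cite{Dybjer}, and in higher dimensions it also has coherences for these equations~\cite{Kraus}.
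In this section, we show that all these data can be constructed, and that they are unique once every dimension is present.

\subsection{Semisimplicial Types}
Let $N$ be a numeral with $N\geq4$, or let $N=\infty$.
If $N$ is a numeral, then we remain in ordinary univalent foundations.
If $N=\infty$, then we work in two-level type theory~\cite{ACKS}.
There we assume that the limit of a tower of fibrations is fibrant, and that it is contractible if the base and all fibers are.
These assumptions hold in simplicial sets.

Semisimplicial types are Reedy fibrant, so the $n$-simplices form a family over the type of boundaries.
Maps commute strictly with faces.
We call $X$ \textbf{Segal} if restriction to the spine is an equivalence in each degree, or equivalently, if inner horns have contractible types of fillers.
A \textbf{diagram} on a finite poset is a map from the semisimplicial set of its strictly increasing chains.
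A \textbf{right fibration} is a Reedy fibration $E\to X$ such that each simplex of $X$ has a contractible type of lifts with a given last vertex.
We use the following standard facts.

\begin{enumerate}
\item[(S1)] If $X$ is Segal, then so is the semisimplicial type of diagrams on $[n]\times[m]$, for fixed $m$ and in the degrees $n$ where it is defined. This is the usual decomposition of prisms into inner horns~\cite{Harpaz}. Segal types are also closed under pullbacks along Reedy fibrations.
\item[(S2)] A map of Segal types is a levelwise equivalence if it is one in degrees $0$ and $1$. A Reedy fibration of Segal types is a right fibration if the lifting condition holds in degree $1$. A right fibration over a Segal type is Segal. A map of right fibrations over a levelwise equivalence is a levelwise equivalence if it is one in degree $0$. All of these follow by restriction to spines or last vertices.
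\item[(S3)] We may replace a levelwise equivalence by an identity map. Indeed, the type of levelwise equivalences out of a given diagram is built degree by degree, and each step is contractible by univalence.
\end{enumerate}

A \textbf{univalent category of height $N$} is a complete semi-Segal type with degrees up to $N$~\cite{CK}.
For $N=\infty$, we call it a \textbf{univalent $\infty$-category}.
Capriotti and Kraus show that the degrees up to $4$ amount to a composition with an associator and a pentagon.
They also show that completeness holds exactly if there are units, with the triangle, for which the result is univalent.
So every such $\cC$ has an underlying univalent coherent wild category, and every univalent coherent wild category gives one of height $4$.

Under this translation, a $2$-simplex is an identity $gf=h$, and a $3$-simplex is an identity between the two pastings of its faces.
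Consequently, the vertices, edges, and composition of the semisimplicial slice $\cC/\Gamma$ are those of Section~\ref{sec:wild}.
A diagram on $[1]\times[1]$ is a square, and a diagram on $[2]\times[1]$ exhibits one square as the pasting of two others.

\subsection{Categories with Families}
We follow Kraus~\cite{Kraus}, except that we present presheaves as right fibrations, as Nguyen and Uemura do~\cite{NU}.
Suppose that we have right fibrations
\[
\Tm\to\Ty\to\cC,
\]
where $\Ty$ has degrees up to $N-1$ and $\Tm$ has degrees up to $N-2$.
Degree $0$ gives types and terms, degree $1$ gives substitution, and degree $2$ gives its compatibility with composition.
Degree $3$ gives a pentagon, and so on.
We call the pair \textbf{unital} if substitution of types and of terms along edges that lie over isomorphisms is an equivalence.
Substitution along an identity morphism is then an idempotent equivalence, and hence the identity map.

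Let $A$ be a vertex of $\Ty$ over $\Gamma$.
An $n$-simplex of the \textbf{comma} $\comma{\Tm}{A}$ is an $(n+1)$-simplex of $\Ty$ with last vertex $A$, together with a lift to $\Tm$ of the face opposite to $A$.
The comma is a right fibration over $\cC/\Gamma$.
In the unital case, it defines a presheaf on $\cC/\Gamma$, whose value at $w$ is the type of terms of $A[w]$.
A vertex of the comma is terminal exactly if it is a universal element of this presheaf.
By Lemma~\ref{lem:universal}(2), terminal vertices form a proposition.

\begin{defi}
A \textbf{CwF of height $N$} over $\cC$ consists of a terminal object and a unital pair of right fibrations $\Tm\to\Ty\to\cC$ such that each $\comma{\Tm}{A}$ has a terminal vertex $q_A$.
We write $p_A:\Gamma.A\to\Gamma$ for the image of $q_A$ in $\cC/\Gamma$.
The CwF is \textbf{univalent} if each map $A\mapsto(\Gamma.A,p_A)$ is an embedding.

Let $F$ be a semisimplicial map of categories that preserves isomorphisms.
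A \textbf{morphism} of CwFs over $F$ consists of maps on $\Ty$ and $\Tm$ over $F$.
We require that the terminal object and the terminal vertices of the commas are preserved.
\end{defi}

For $N=4$, we get Dybjer's operations and equations, together with a pentagon for substitution of types.
For $N=\infty$, we speak of \textbf{$\infty$-CwFs}.

\begin{problem}
\label{prob:cwf}
Given a terminal object and a display class $\DD$ on $\cC$, to construct a univalent CwF $M^\DD$ of height $N$ whose morphisms $p_A$ are exactly those in $\DD$.
\end{problem}

\begin{constr}[for Problem~\ref{prob:cwf}]
\label{constr:cwf}
An $n$-simplex of $\Ty^\DD$ is a diagram in $\cC$ on $[n]\times\{1,2\}$ such that each edge $(i,1)\to(i,2)$ lies in $\DD$ and each square $\{i<j\}\times\{1,2\}$ is a pullback.
It lies over its restriction to $[n]\times\{2\}$.
An $n$-simplex of $\Tm^\DD$ is an extension of such a diagram to $[n]\times[2]$ in which each edge $(i,0)\to(i,2)$ is an isomorphism.

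Both are Segal by (S1) and Lemma~\ref{lem:pullback}(2).
The map $\Ty^\DD\to\cC$ is a right fibration by (S2) and Lemma~\ref{lem:pullback}(1).
A vertex of $\Tm^\DD$ over $f:X\to\Gamma$ consists of an isomorphism $e$ into $\Gamma$ and some $t:L(e,f)$.
By univalence, these form the type $L(\id,f)$ of sections.

To see that $\Tm^\DD\to\Ty^\DD$ is a right fibration, fix such a vertex $(e,t)$ and a pullback $S$ from $f'$ to $f$ over $s:\Delta\to\Gamma$.
Read in the direction of $[2]$, a lift consists of a morphism $s_0$, a square $R$ from $s_0$ to $s$ over $e$ whose top $e'$ is an isomorphism, and a factorization $R=S^{\mathsf T}\circ T$ over the triangle $t$.
The factorizations form a contractible type, by Lemma~\ref{lem:pullback}(4).
The other data are an isomorphism $e'$ into $\Delta$ and an element of $L(se',e)$.
These form a contractible type, because $\cC$ is univalent and $e$ is an isomorphism.
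So (S2) applies.

If $e=\id$, then we can take $e'=\id$ and $s_0=s$.
The factorization then says that the substituted section $t'$ satisfies
\begin{equation}
\label{eq:subst}
S_*(t')=t\cdot s.
\end{equation}
For unitality, we may assume by univalence and Lemma~\ref{lem:pullback} that $s$ is an identity morphism and $S$ an identity square.
Then $f'=f$ and $t'=t$.

A vertex of $\comma{\Tm^\DD}{f}$ over $w$ consists of a pullback $S$ of $f$ along $w$ and a section $t$ of its left side.
The map $\varphi(S,t):=S_*(t)$ is an equivalence onto $L(w,f)$, because $S$ is unique and $S_*$ is an equivalence.
An edge from $(S',t')$ to $(S,t)$ over $h$ gives a factorization $S'=S\circ T$ with $T_*(t')=t\cdot h$, by \eqref{eq:subst}.
So $\varphi(S',t')=\varphi(S,t)\cdot h$ by \eqref{eq:action}, and $\varphi$ is a map of presheaves.
By Lemma~\ref{lem:universal}, a vertex is terminal exactly if $\varphi$ sends it to an isomorphism.
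Hence, there is a terminal vertex with $p_f=f$, and $M^\DD$ is a univalent CwF.\qed
\end{constr}

Conversely, let $M=(\Ty,\Tm)$ be a univalent CwF of height $N$.
A \textbf{comprehension square} is a diagram in $\Ty$ on $[1]\times\{1,2\}$, with a lift of $[1]\times\{1\}$ to $\Tm$, in which both edges $(i,1)\to(i,2)$ are terminal vertices of their commas.

\begin{prop}
\label{prop:cwf-pullback}
Every edge $e:B\to A$ of $\Ty$ is the restriction to $[1]\times\{2\}$ of a unique comprehension square, and the image of that square in $\cC$ is a pullback.
Hence, the morphisms $p_A$ form a display class $\DD(M)$.
\end{prop}

\begin{proof}
To extend $e$, we first choose $q_B$ and $q_A$.
We then fill the inner horn formed by $q_B$ and $e$, which gives a vertex of $\comma{\Tm}{A}$.
Finally, we choose an edge from that vertex to $q_A$.
Each choice ranges over a contractible type.

Let $e$ lie over $s:\Delta\to\Gamma$.
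Define $\comma{\Tm}{e}$ in the same way as the commas, using simplices of $\Ty$ whose last edge is $e$.
We only need its degrees $0$ and $1$, which involve $\Ty$ up to degree $3$.
Deleting one of the last two vertices gives a commutative diagram.
\[
\begin{tikzcd}
\comma{\Tm}{B} \arrow[d] & \comma{\Tm}{e} \arrow[l] \arrow[r] \arrow[d] & \comma{\Tm}{A} \arrow[d]\\
\cC/\Delta & \cC/s \arrow[l,"\simeq"'] \arrow[r] & \cC/\Gamma
\end{tikzcd}
\]
The bottom row presents $\Sigma_s$.
The top maps are fiberwise equivalences: since $\Ty\to\cC$ is a right fibration, each fiber is the type of terms of the first vertex of a uniquely determined lift.
So the presheaf $\comma{\Tm}{B}$ is equivalent to the restriction of $\comma{\Tm}{A}$ along $\Sigma_s$.
By universality of $q_A$, that restriction is equivalent to $L(\Sigma_s-,p_A)$.
These equivalences send $q_B$ to the image of the square constructed above.
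That image is universal by Lemma~\ref{lem:universal}(1), so it is a pullback.
\end{proof}

\subsection{The Equivalence}
For every $N$, we now have constructions in both directions, and $\DD(M^\DD)=\DD$.
It remains to recover a CwF, with all its coherences, from its display class.

\begin{thm}
\label{thm:cwf}
Suppose that $N=\infty$, or that the types of morphisms of the categories involved are $(N-5)$-types.
\begin{enumerate}
\item The type of univalent CwFs of height $N$ over $\cC$ is equivalent to the type of univalent full comprehension categories over its underlying wild category.
\item The type of morphisms $M\to M_2$ of univalent CwFs over $F$ is a proposition. It holds exactly if $F$ preserves the terminal object, sends $\DD(M)$ into $\DD(M_2)$, and preserves pullbacks of morphisms in $\DD(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
We first take $N=\infty$.
Let $M$ be a univalent CwF, and write $\DD=\DD(M)$.
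We construct a pair $M'=(\Ty',\Tm')$ and levelwise equivalences over $\cC$
\[
M\xleftarrow{\ u\ }M'\xrightarrow{\ v\ }M^\DD.
\]
This gives $M=M^\DD$ by (S3), and then (1) follows from Proposition~\ref{prop:display}.

\emph{The intermediate pair.}
An $n$-simplex of $\Ty'$ is a diagram in $\Ty$ on $[n]\times\{1,2\}$, with a lift of $[n]\times\{1\}$ to $\Tm$, in which each edge $(i,1)\to(i,2)$ is a terminal vertex of its comma.
An $n$-simplex of $\Tm'$ is a diagram in $\Ty$ on $[n]\times[2]$, with a lift to $\Tm$ of the subcomplex
\[
([n]\times\{0,1\})\cup([n]\times\{0,2\}).
\]
We require that it restricts to a simplex of $\Ty'$, and that each edge $(i,0)\to(i,2)$ lies over an isomorphism.
These conditions concern vertices only, so $\Ty'$ and $\Tm'$ are Segal by (S1).
The map $u$ restricts to $[n]\times\{2\}$.
The map $v$ projects a diagram to $\cC$, and it lands in $M^\DD$ by Proposition~\ref{prop:cwf-pullback}.

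\emph{The map $u$ on types.}
Its fibers in degree $0$ are types of terminal vertices, and its fibers in degree $1$ are types of comprehension squares.
Both are contractible, so (S2) applies.

\emph{The map $u$ on terms.}
It suffices to show that $\Tm'\to\Tm\times_\Ty\Ty'$ is an equivalence in degrees $0$ and $1$.
In degree $0$, we are given a term $t$ of $A$ and the vertex $q_A$.
We must choose an isomorphism into $\Gamma$, a lift $t'\to t$ of it to $\Tm$, and an edge from $t'$ to $q_A$ in $\comma{\Tm}{A}$.
Each choice ranges over a contractible type.

In degree $1$, write $a_j=(0,j)$ and $b_j=(1,j)$, and let $A$ be the type at $b_2$.
We are given the two ends $a_0a_1a_2$ and $b_0b_1b_2$, the square on $[1]\times\{1,2\}$, and a lift of $a_2b_2$ to $\Tm$.
We add the missing simplices in five steps.
\begin{enumerate}
\item[(i)] Fill the inner horn $a_0a_2b_2$ in $\Tm$.
\item[(ii)] Add the triangle $a_0b_0b_2$ in $\Tm$, with its edge $a_0b_0$. As $\Tm\to\cC$ is a right fibration, this is equivalent to the same problem in $\cC$. There it has a unique solution, because $b_0b_2$ is an isomorphism.
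\item[(iii)] Fill the inner horn $a_0a_1a_2b_2$ in $\Ty$, whose missing face is $a_0a_1b_2$.
\item[(iv)] Add an edge from $a_0$ to the terminal vertex $b_1$ of $\comma{\Tm}{A}$. This gives $a_0b_1$ in $\Tm$ and $a_0b_1b_2$ in $\Ty$.
\item[(v)] Add the $2$-simplices $a_0a_1b_1$ and $a_0b_0b_1$ of $\comma{\Tm}{A}$, whose boundaries are now given. The fillers form identity types of the contractible type of edges from $a_0$ to $b_1$.
\end{enumerate}
The last step includes the tetrahedra $a_0a_1b_1b_2$ and $a_0b_0b_1b_2$ in $\Ty$, so the diagram and its lift are complete.
Every step ranges over a contractible type.
Hence, $u$ is a levelwise equivalence.
In particular, $\Tm'\to\Ty'\to\cC$ are right fibrations.

\emph{The map $v$.}
By (S2), we only need to consider degree $0$.
On types, $v$ sends $A$ to $p_A$, which is an equivalence onto $\DD$ because $M$ is univalent.
A vertex of $\Tm'$ over $(A,q_A)$ consists of an edge $t'\to q_A$ in $\comma{\Tm}{A}$ whose source lies over an isomorphism, and a lift $t'\to t$ to $\Tm$ of the edge of $\Ty$ underlying that source.
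By unitality, these lifts form a contractible type.
Since $\comma{\Tm}{A}\to\cC/\Gamma$ is a right fibration, what remains is an isomorphism $e$ into $\Gamma$ and an element of $L(e,p_A)$.
This is a vertex of $\Tm^\DD$ over $p_A$.
So $v$ is a levelwise equivalence, and (1) is proven.

\emph{Morphisms.}
A morphism $G:M\to M_2$ over $F$ acts on diagrams, so it induces a map $G':M'\to M_2'$.
As $v$ is an equivalence, it follows that $F$ has the preservation properties in (2).
So $F$ induces a map $F_*:M^\DD\to M^{\DD_2}$, where $\DD_2=\DD(M_2)$.
By construction,
\[
u_2G'=Gu,\qquad v_2G'=F_*v.
\]
By (S3), composition with a levelwise equivalence is an equivalence between types of maps over $F$.
The second equation thus determines $G'$, and the first then determines $G$.
So any two morphisms over $F$ are equal.

Conversely, suppose that $F$ has the preservation properties.
Then $F_*$ preserves the terminal vertices of the commas, because Construction~\ref{constr:cwf} characterizes them by the invertibility of a composite.
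By (1), $F_*$ gives a morphism $M\to M_2$.

\emph{Finite height.}
Let $N=n+4$, so that morphisms form $(n-1)$-types.
In a univalent CwF, the terms of a type are the sections of $p_A$, so they form an $(n-1)$-type.
The types in a context embed into the objects of a univalent slice, so they form an $n$-type.
Each further degree consists of identity types of the previous one.
So the types of fillers in $\cC$, $\Ty$, and $\Tm$ are contractible from degree $n+2$ on.
We can therefore extend all three by unit types to any finite height, and the proof above applies.
\end{proof}

We say that a univalent CwF is democratic, or has a type former, if its associated comprehension category does.
Together with Theorems~\ref{thm:finlim} and~\ref{thm:lcc}, we obtain the last part of the Main Theorem.

\begin{cor}
\label{cor:infty}
Let $\cC$ be a univalent $\infty$-category.
The type of democratic univalent $\infty$-CwFs over $\cC$ with unit types, $\Sigma$-types, and extensional identity types is equivalent to the proposition that $\cC$ has finite limits.
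Their morphisms are the functors that preserve finite limits.
With $\Pi$-types, the same holds for locally Cartesian closed $\cC$ and functors that also preserve dependent products.
For each numeral $n$, the corresponding statements for univalent $(n,1)$-categories hold in ordinary univalent foundations.\qed
\end{cor}

\section{A Model That Is Not an \texorpdfstring{$\infty$}{Infinity}-Category}
\label{sec:exotic}

One might suspect that univalence and finite limits force the missing coherences, so that Theorem~\ref{thm:finlim} only concerns $\infty$-categories.
This is false, even if one is allowed to choose a different pentagon.

\begin{prop}
\label{prop:exotic}
There is a univalent coherent wild category $\cC$ with finite limits such that, in the simplicial model~\cite{KL}, no univalent $\infty$-category has the objects, morphisms, composition, and associator of $\cC$.
\end{prop}

\begin{proof}
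Let $Y=\Omega S^3$, and let $\cA$ be the wild category of families $Y\to\UU$.
Left multiplication $Y\to\Aut(Y)$ sends a loop representing the generator of $\pi_2(Y)$ to an element $z:\prod_{y:Y}\refl_y=\refl_y$.
Transport along $z$ gives a loop $z_f:f=f$ for every morphism $f$ of $\cA$.
Maps of families commute with transport, so $gz_f=z_{gf}=z_gf$.
By path induction, these loops also commute with all identities between morphisms.

Choose a finite triangulation of $K=\Sigma\mathbb{CP}^2=S^3\cup_\eta e^5$, and let $Q$ be its poset of nonempty faces.
Let $c$ be a normalized integral $3$-cocycle on the nerve of $Q$ that generates $H^3(K)$.
We obtain $\cC$ from $Q\times\cA$ by freely adjoining an initial object $\bot$ and a terminal object $\top$, and changing the associator.
For morphisms $f,g,h$ over $x_0\leq x_1\leq x_2\leq x_3$, the new associator is
\[
(z_{hgf})^{c(x_0,x_1,x_2,x_3)}.
\]
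The pentagon holds because $c$ is a cocycle, and the triangle holds because $c$ is normalized.
A chain that involves $\bot$ or $\top$ has its composite in a contractible type, so there is nothing to check for it.
Univalence does not depend on the associator.

Before we change the associator, $\cC$ has finite limits.
Pullbacks and products of objects of $Q\times\cA$ are computed componentwise if the two faces meet, and they are $\bot$ otherwise.
The remaining cases are immediate.
For a fixed square and a fixed test object, the new associator changes the comparison map only by composing the identity in each cone with a fixed power of $z$.
That is an automorphism of the type of cones.
So $\cC$ has finite limits.

Suppose that an $\infty$-category extends $\cC$ from degree $3$.
By~\cite{Harpaz}, we may regard it as an $\infty$-category in the usual sense.
Let $E$ be its full subcategory on the pairs $(x,d)$ such that $d$ is merely of the form $y\mapsto(b=y)$.
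These families form an $\infty$-groupoid equivalent to $Y$.
Every morphism of $E$ is both Cartesian and coCartesian over $Q$, since this depends only on composition.
So $E\to Q$ is classified by a map $\kappa:K\to B\Aut(Y)$.

The restriction of $\kappa$ to the $3$-skeleton is determined by the simplices of $E$ of dimension at most $3$.
By construction, it is trivial on the $2$-skeleton.
On a $3$-simplex $\sigma$, it is $c(\sigma)z\in\pi_2\Aut(Y)=\pi_3B\Aut(Y)$, up to a global sign.
So $\kappa$ sends the generator of $\pi_3(K)$ to $\pm z$.
The composite of that generator with $\eta$ vanishes in $K$, and hence $z\circ\eta=0$ in $\pi_3\Aut(Y)$.
But evaluation at the base point sends $z\circ\eta$ to the nonzero element of $\pi_3(Y)=\pi_4(S^3)$.
This is a contradiction.
\end{proof}

By Theorem~\ref{thm:finlim} and Construction~\ref{constr:cwf}, this wild category still carries a unique DFL comprehension category, as well as a CwF of height $4$.

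\section{Related Work}
\label{sec:related}

The closest work is that of van der Weide~\cite{W}, which builds on Clairambault and Dybjer~\cite{CD}.
From it we take the choice of comprehension categories as models, the plan of showing that the comprehension functor is an equivalence, and the observation that univalence replaces splitting.
That development uses throughout that morphisms form sets, so that slices are categories and laws are propositions.
To do without this, we use identity types in place of fiberwise equalizers, and we derive every substitution law from a universal property.
For universes that are not univalent, van der Weide also treats codes with specified stability laws, and we do not generalize that part.

Nguyen and Uemura~\cite{NU} proved that democratic models of an $\infty$-type theory with unit types, $\Sigma$-types, identity types, and univalence are equivalent to finitely complete $\infty$-categories.
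They also treated $\Pi$-types.
The form of Corollary~\ref{cor:infty} is due to them.
Their proof takes place in classical $\infty$-category theory.
Ours is internal to type theory and does not use choice, and Theorem~\ref{thm:finlim} also covers categories such as the one in Section~\ref{sec:exotic}.

Kraus~\cite{Kraus} defined $\infty$-CwFs in two-level type theory.
Chen~\cite{Chen} studied wild CwFs with two levels of coherence in ordinary type theory.
He showed that they have a cloven fibrational structure, and that this structure is split when the category of contexts is univalent.
Proposition~\ref{prop:cwf-pullback} is a semisimplicial analogue of the first of these results.
Both papers start from a model, whereas we determine which categories carry one and show that it is unique.
For CwFs with sets of types, related comparisons were made by Ahrens, Lumsdaine, and Voevodsky~\cite{ALV}.

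A different line of work relates strict models of intensional type theory to higher categories, in set-theoretic foundations.
It includes work of Garner~\cite{Garner}, of Kapulkin and Szumi\l{}o~\cite{KS}, and a recent preprint of Maruyama~\cite{Maruyama}.
In those models the substitution laws are strict equalities, whereas ours are identities of the ambient type theory.
Comprehension bicategories~\cite{ANW} allow non-invertible 2-cells between substitutions, which we do not consider.

\section{Conclusion}
\label{sec:conclusion}

The internal language theorems for univalent categories with finite limits and for univalent locally Cartesian closed categories do not need morphisms to form sets.
The triangle and the pentagon suffice at every homotopy level (Theorems~\ref{thm:finlim} and~\ref{thm:lcc}).
If the category of contexts has all higher coherences, then its model inherits them in exactly one way (Theorem~\ref{thm:cwf}).

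Some questions remain.
For untruncated categories of finite height, we constructed a CwF, but we do not claim that its highest coherences are unique.
For pushouts and W-types, we did not derive stability under substitution from local Cartesian closure.
Finally, like~\cite{W}, we compare categories with models, and we do not interpret a set-truncated syntax.
Such interpretations have been studied for models whose terms form sets~\cite{AKX,NW}, and they are a separate problem for the models considered here.

\end{document}
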